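\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\scal}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Rplus}{\mathbb{R}_{\geqslant 0}}
\newcommand{\Dbar}{\overline{D}}
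\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[A short proof of regularity for affine processes]{A short proof of regularity for affine processes on general state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{affine process, regularity, Dynkin's formula, Feller property}
\subjclass[2020]{60J25, 60J35}

\begin{document}

\begin{abstract}
Keller-Ressel, Schachermayer and Teichmann proved that a c\`adl\`ag affine process on any Borel subset of $\RR^d$ is regular: the exponents of its Fourier-Laplace transform have time derivatives at zero, which depend continuously on the transform variable. We give a short proof that needs only the Markov property at fixed times, dominated convergence and the inversion of one matrix. The difference quotients of the exponents solve a system of $d+1$ linear equations, whose coefficients have a continuous, non-singular limit. As a complement we show that every affine transition function is Feller on the closure of its state space, so that the assumptions on the paths can be dropped.
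\end{abstract}

\maketitle

\section{Introduction}

An affine process is a stochastically continuous Markov process $X$, with values in a set $D \subset \RR^d$, whose Fourier-Laplace transform depends on the starting point through the exponential of an affine function. For small $t$ this means that
\[
\EE^x\bigl[e^{\scal{u}{X_t}}\bigr] = \exp\bigl(\phi(t,u) + \scal{\psi(t,u)}{x}\bigr), \qquad x \in D,
\]
whenever $u \in \CC^d$ is such that $e^{\scal{u}{\cdot}}$ is bounded on $D$. L\'evy processes, continuous-state branching processes with immigration \citep{KW} and Wishart processes are examples. The process is called regular if $\phi$ and $\psi$ have derivatives $F(u)$ and $R(u)$ at $t=0$ that are continuous in $u$. This property leads to the generalized Riccati equations, on which the classification and most applications of affine processes rest.

\citet{DFS} assumed regularity in their study of the state space $\Rplus^m \times \RR^n$, and \citet{KST11} showed that on this space the assumption is redundant. In \citep[Thm.~3.10]{KST13} the same authors proved regularity for c\`adl\`ag affine processes on every Borel set $D$. Their argument has four stages. The difference quotients of $\phi$ and $\psi$ are bounded by contradiction, using exponential martingales in discrete time. Limits along subsequences are then turned into martingales in continuous time. These limits are identified by the uniqueness of the decomposition of a special semimartingale. Finally, a second argument by contradiction gives continuity in $u$.

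Another proof is due to \citet{C11} and \citet{CT}, who also construct c\`adl\`ag versions. They use the theory of \citet{CJPS} to show that $X$ is a semimartingale with absolutely continuous characteristics, and deduce regularity from this.

The purpose of this article is to replace these arguments by one linear equation. We start the process at $d+1$ affinely independent points and integrate the difference quotient of the semigroup along the path, up to the exit from a small ball. The integrals telescope, and the result has the form
\[
M(h,u)\,\gamma(h,u) = b(h,u).
\]
Here $\gamma(h,u) \in \CC^{d+1}$ is the difference quotient of $(\phi,\psi)$ with step $h$, written in a suitable basis. The matrix $M$ and the vector $b$ are continuous at $h = 0$, and $M(0,u)$ is invertible if the balls are small. Existence and continuity of $F$ and $R$ follow together. No a priori bound, subsequence, martingale or stochastic calculus is involved.

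The ingredients have precedents. Integrating in time and inverting a matrix close to the identity is the classical way to differentiate a continuous semigroup; see \citet{MZ} and, for affine processes, \citep{KST11}. Our telescoping identity is the formula of \citet{Dynkin} for a time average of the semigroup. Such averages are used in \citep{CT} to obtain functions in the domain of the extended generator. Running the process from $d+1$ affinely independent points, with right-continuity keeping a matrix invertible, is a device of \citep{C11} and \citep[Sec.~6]{CT}; see also \citet{KM}. Stopping at the exit from a small ball appears in \citep{KST13}. What we add is the observation that the stopped identity can be solved for the difference quotients before anything is known about their size.

The proof of regularity consists of Proposition~\ref{Prop:log}, which defines $\phi$ and $\psi$, Lemma~\ref{Lem:telescope} and Theorem~\ref{Thm:main}. It uses no earlier result on affine processes. Section~\ref{Sec:Feller} is a complement, on which that proof does not depend. There we establish the Feller property on closed state spaces and use it to remove all assumptions on the paths. The Feller property is listed as open in \citep{CT} and \citep[Rem.~2.5]{KM}, and we know of no later proof.

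\section{Definitions and Preliminaries}

Throughout, $D$ is a Borel subset of $\RR^d$ with affine hull $\RR^d$. We fix affinely independent points $x_0,\dots,x_d \in D$ and let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates with respect to them. Thus $\lambda_l$ is affine, equals $1$ at $x_l$ and vanishes at the other $x_j$, and every affine function $g:\RR^d \to \CC$ satisfies
\begin{equation}\label{Eq:bary}
g = \sum_{l=0}^d g(x_l)\,\lambda_l .
\end{equation}
The inner product is extended bilinearly to $\CC^d$, and we write
\[
e_u(x) = e^{\scal{u}{x}}, \qquad
\cU_k = \set{u \in \CC^d : \sup_{x \in D} \Re\scal{u}{x} \le k}, \qquad
\cU = \bigcup_{k \in \NN} \cU_k .
\]
Each $\cU_k$ is convex and contains $i\RR^d$.

A transition function on $D$ is a family $p_t(x,d\xi)$, $t \ge 0$, of sub-probability kernels on $D$ such that the operators $P_t f(x) = \int_D f(\xi)\,p_t(x,d\xi)$ satisfy $P_0 f = f$ and $P_sP_t = P_{s+t}$.

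\begin{defn}\label{Def:affine}
A transition function is \emph{affine} if
\begin{enumerate}[(i)]
\item $t \mapsto P_tf(x)$ is continuous for all $x \in D$ and all bounded continuous $f$ on $D$, and
\item for all $t \ge 0$ and $u \in \cU$ there are $\Phi(t,u) \in \CC$ and $\Psi(t,u) \in \CC^d$ with
\begin{equation}\label{Eq:affine}
P_te_u(x) = \Phi(t,u)\,e^{\scal{\Psi(t,u)}{x}}, \qquad x \in D.
\end{equation}
\end{enumerate}
\end{defn}

To describe the process, adjoin a cemetery $\delta$ to $D$, give $D \cup \set{\delta}$ the Alexandrov topology, and let all functions on $D$ vanish at $\delta$. A \emph{c\`adl\`ag affine process} is an adapted process $X$ on a filtered space $(\Omega,\cF,(\cF_t),(\PP^x)_{x \in D})$, with c\`adl\`ag paths in $D \cup \set{\delta}$ that are absorbed at $\delta$, such that $\PP^x(X_0 = x) = 1$ and
\begin{equation}\label{Eq:Markov}
\EE^x\left[f(X_{s+h}) \mid \cF_s\right] = P_hf(X_s), \qquad s,h \ge 0,
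\end{equation}
for an affine transition function and all bounded Borel $f$. The only property of the paths that we use is the following.
\begin{equation}\label{Eq:paths}
\begin{aligned}
&\text{If $X_t \in D$, then $X_s \to X_t$ within $D$ as $s \downarrow t$.}\\
&\text{If $X_t = \delta$, then $X_s = \delta$ for all $s \ge t$.}
\end{aligned}
\end{equation}

\begin{rem}
This is the setting of \citep{KST13}. Absorption at $\delta$ is spelled out there only for the kernel, and we understand it in the usual pathwise sense, as in \citep{CT}. By Corollary~\ref{Cor:nopaths} the result holds under either reading.
\end{rem}

Equation \eqref{Eq:affine} need not determine $\Psi$, as the case $D = \ZZ$ shows, so a choice must be made before we can differentiate. Set
\[
\sigma(u) = \inf\set{t \ge 0 : \Phi(t,u) = 0}, \qquad
\cQ_k = \set{(t,u) \in \Rplus \times \cU_k : t < \sigma(u)},
\]
and $\cQ = \bigcup_k \cQ_k$. The next result corresponds to \citep[Prop.~2.4\,(i),(ii)]{KST13}. We include a proof.

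\begin{prop}\label{Prop:log}
For an affine transition function, $\cQ_k$ is open in $\Rplus \times \cU_k$ and contains $\set{0} \times \cU_k$. There are unique functions $\phi : \cQ \to \CC$ and $\psi: \cQ \to \CC^d$, continuous on each $\cQ_k$, such that $\phi(0,u) = 0$, $\psi(0,u) = u$ and
\begin{equation}\label{Eq:g}
P_te_u = e_u\, e^{g_{t,u}} \ \text{ on } D, \qquad \text{where } \ g_{t,u}(x) = \phi(t,u) + \scal{\psi(t,u) - u}{x}.
\end{equation}
\end{prop}

\begin{proof}
For $x \in D$ put $q_x(t,u) = P_te_u(x)/e_u(x)$. If $u,u' \in \cU_k$ and $\norm{u - u'} \le \varepsilon$, then $\abs{e_{u'} - e_u} \le e^k f_\varepsilon$ on $D$, where $f_\varepsilon(\xi) = \min(2,\varepsilon\norm{\xi})$. By Definition~\ref{Def:affine}(i), on $\Rplus \times \cU_k$,
\[
\limsup_{(t',u') \to (t,u)} \abs{P_{t'}e_{u'}(x) - P_te_u(x)} \le e^k P_tf_\varepsilon(x),
\]
and the right side tends to $0$ with $\varepsilon$. So $q_x$ is continuous on $\Rplus \times \cU_k$. It equals $1$ at $t = 0$ and has the same zeros as $\Phi$. This proves the claims about $\cQ_k$.

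For $t < \sigma(u)$ let $\ell_x(t,u)$ be the logarithm of $q_x(t,u)$ that is continuous in $t$ and vanishes at $t = 0$. If $u' \to u$ in $\cU_k$, then $q_x(s,u')/q_x(s,u) \to 1$ uniformly in $s \le t$. Eventually the principal logarithm of this quotient is $\ell_x(s,u') - \ell_x(s,u)$, which therefore tends to $0$ uniformly in $s \le t$. Hence $\ell_x$ is continuous on $\cQ_k$.

Define $g_{t,u} = \sum_l \ell_{x_l}(t,u)\lambda_l$, and define $\phi$ and $\psi$ from it as in \eqref{Eq:g}. By \eqref{Eq:affine}, the function $x \mapsto \ell_x(t,u)$ agrees on $D$ with an affine function modulo $2\pi i\ZZ$. Applying \eqref{Eq:bary} to that affine function gives
\[
\ell_x(t,u) - g_{t,u}(x) \in 2\pi i\,\bigl(\ZZ + \lambda_0(x)\ZZ + \dots + \lambda_d(x)\ZZ\bigr).
\]
For fixed $x$ and $u$ the left side is a continuous function of $t$ with countably many values, and it vanishes at $t = 0$. It is therefore zero, which proves \eqref{Eq:g}. Uniqueness follows from that of the logarithms $\ell_{x_l}$.
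\end{proof}

\begin{rem}
Since $\cQ_k$ is connected, the normalization $\phi(0,0) = 0$, $\psi(0,0) = 0$ of \citep{KST13} selects the same functions.
\end{rem}

\section{Main Results}

\subsection{Definition of regularity}

\begin{defn}
An affine process, or an affine transition function, is \emph{regular} if the limits
\[
F(u) = \lim_{h \downarrow 0} \frac{\phi(h,u)}{h}, \qquad R(u) = \lim_{h \downarrow 0} \frac{\psi(h,u) - u}{h}
\]
exist for every $u \in \cU$, and $F$ and $R$ are continuous on every $\cU_k$.
\end{defn}

By \eqref{Eq:bary} and \eqref{Eq:g}, it is equivalent that the vector
\begin{equation}\label{Eq:gamma}
\gamma(h,u) = \frac{1}{h}\bigl(g_{h,u}(x_0),\dots,g_{h,u}(x_d)\bigr)^\top
\end{equation}
has a limit as $h \downarrow 0$ which is continuous on every $\cU_k$. For the way in which regularity yields the Riccati equations and the L\'evy-Khintchine form of $F$ and $R$, we refer to \citep[Prop.~3.3]{KST13}.

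\subsection{An auxiliary result}

\begin{lem}\label{Lem:telescope}
Let $X$ be a c\`adl\`ag affine process, let $x \in D$, and let $\tau$ be a bounded random time with $\set{\tau < s} \in \cF_s$ for all $s$. For $h \ge 0$ and $u \in \cU_k$ put
\[
b^{x,\tau}(h,u) = \EE^x \int_0^1 \bigl(e_u(X_{\tau + \theta h}) - e_u(X_{\theta h})\bigr)\,d\theta .
\]
Then $b^{x,\tau}$ is continuous on $\Rplus \times \cU_k$ at every point $(0,u)$, and for $h > 0$
\begin{equation}\label{Eq:telescope}
\EE^x \int_0^\tau \frac{P_he_u - e_u}{h}(X_s)\,ds = b^{x,\tau}(h,u).
\end{equation}
\end{lem}

\begin{proof}
The functions $e_u$ and $P_he_u$ are continuous on $D$ and bounded by $e^k$. By \eqref{Eq:paths} they are right-continuous along the paths, so all integrands are jointly measurable. Continuity at $(0,u)$ follows from \eqref{Eq:paths} and dominated convergence. Since $\set{s \le \tau} \in \cF_s$, Fubini's theorem and \eqref{Eq:Markov} give
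\begin{align*}
\EE^x \int_0^\tau (P_he_u - e_u)(X_s)\,ds
&= \EE^x \int_0^\tau \bigl(e_u(X_{s+h}) - e_u(X_s)\bigr)\,ds \\
&= \EE^x \left[\int_\tau^{\tau + h} e_u(X_s)\,ds - \int_0^h e_u(X_s)\,ds\right].
\end{align*}
Now divide by $h$.
\end{proof}

\subsection{Proof of regularity}

\begin{thm}\label{Thm:main}
Every c\`adl\`ag affine process on a Borel set $D \subset \RR^d$ is regular.
\end{thm}

\begin{proof}
Fix $k \in \NN$ and $u_0 \in \cU_k$. For $r > 0$, to be chosen below, and $j = 0,\dots,d$, let
\[
B_j = \set{\xi \in D : \norm{\xi - x_j} \le r}, \qquad \tau_j = r \wedge \inf\set{s \ge 0 : X_s \notin B_j}.
\]
By \eqref{Eq:paths} the infimum may be taken over rational $s$, so $\set{\tau_j < s} \in \cF_s$. Also by \eqref{Eq:paths}, $\tau_j > 0$ holds $\PP^{x_j}$-almost surely.

Let $H(z) = (e^z - 1)/z$, an entire function with $H(0) = 1$. For $(h,u) \in \cQ_k$ with $h > 0$, equations \eqref{Eq:g} and \eqref{Eq:bary} give
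\[
\frac{P_he_u - e_u}{h} = e_u\,H(g_{h,u})\,\frac{g_{h,u}}{h} = \sum_{l=0}^d e_u\,H(g_{h,u})\,\lambda_l\;\gamma_l(h,u) \qquad \text{on } D.
\]
Inserting this into \eqref{Eq:telescope}, with $x = x_j$ and $\tau = \tau_j$, we obtain the linear system
\begin{equation}\label{Eq:system}
M(h,u)\,\gamma(h,u) = b(h,u),
\end{equation}
where $b_j = b^{x_j,\tau_j}$ and
\[
M_{jl}(h,u) = \EE^{x_j} \int_0^{\tau_j} e_u(X_s)\,H\bigl(g_{h,u}(X_s)\bigr)\,\lambda_l(X_s)\,ds .
\]
Because $X_s$ lies in the bounded set $B_j$ for $s < \tau_j$, the matrix $M$ is defined and continuous on all of $\cQ_k$, including $h = 0$.

Since $g_{0,u_0} = 0$, the number
\[
\frac{M_{jl}(0,u_0)}{e_{u_0}(x_j)\,\EE^{x_j}[\tau_j]}
\]
is the mean of $\xi \mapsto e_{u_0}(\xi - x_j)\lambda_l(\xi)$ under a probability measure on $B_j$. As $r \downarrow 0$ it tends to $\lambda_l(x_j)$, the $(j,l)$ entry of the identity matrix. We may therefore fix $r$ such that $M(0,u_0)$ is invertible.

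Then $M$ is invertible near $(0,u_0)$. For all $u \in \cU_k$ near $u_0$, equation \eqref{Eq:system} and Lemma~\ref{Lem:telescope} give
\[
\lim_{h \downarrow 0} \gamma(h,u) = M(0,u)^{-1}\,b(0,u),
\]
and the right side is continuous in $u$. As $k$ and $u_0$ were arbitrary, $X$ is regular.
\end{proof}

\begin{rem}
Let $\tau$ be a bounded stopping time before which $X$ stays in a fixed bounded subset of $D$. Letting $h \downarrow 0$ in \eqref{Eq:telescope} now gives
\[
\EE^x\left[e_u(X_\tau)\right] - e_u(x) = \EE^x \int_0^\tau e_u(X_s)\bigl(F(u) + \scal{R(u)}{X_s}\bigr)\,ds .
\]
This is the additive form of the martingale property from which the semimartingale characteristics are read off in \citep[Cor.~3.11]{KST13}.
\end{rem}

\subsection{Affine transition functions are Feller}\label{Sec:Feller}

We close by removing the assumptions on the paths. The extension to the closure $\Dbar$, and the splitting of $\RR^d$ along the span of $\cU \cap \RR^d$, are ideas from \citep[Secs.~2 and~3]{CT}. Note that $D$ and $\Dbar$ have the same sets $\cU_k$.

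Recall that a transition function on $\Dbar$ is Feller if $P_t$ maps $C_0(\Dbar)$ into itself and $P_tf \to f$ pointwise as $t \downarrow 0$ for $f \in C_0(\Dbar)$. We use two standard facts. A Feller semigroup is strongly continuous on $C_0(\Dbar)$, and it is the semigroup of a Markov process with c\`adl\`ag paths in $\Dbar \cup \set{\delta}$ that are absorbed at $\delta$ \citep[Thms.~19.6 and~19.15]{Kallenberg}.

\begin{prop}\label{Prop:Feller}
Every affine transition function on $D$ extends to an affine transition function on $\Dbar$ with the same $\phi$ and $\psi$, and the extension is Feller.
\end{prop}

\begin{proof}
\emph{Step 1: the extension.} If $P_t1 > 0$ on $D$, then $P_{2t}1 = P_tP_t1 > 0$ on $D$. Since $\sigma(0) > 0$, it follows that $\sigma(0) = \infty$. Fix $t$ and $x \in \Dbar$. For small $v \in \RR^d$ we have $(t,iv) \in \cQ$, and by continuity in $x$ the right side of \eqref{Eq:affine} at $u = iv$ equals $e_{iv}(x)\exp(g_{t,iv}(x))$. This is continuous at $v = 0$. By L\'evy's continuity theorem, $p_t(y,\cdot)$ converges weakly, as $y \to x$ within $D$, to a measure $p_t(x,\cdot)$ on $\Dbar$. Equations \eqref{Eq:affine} and \eqref{Eq:g} pass to the limit.

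L\'evy's theorem also shows that $p_t(x,\cdot)$ is weakly continuous in $x \in \Dbar$, and that it tends weakly to the unit mass at $x$ as $t \downarrow 0$. In particular $P_t$ preserves $C_b(\Dbar)$, and the identities $P_0f = f$ and $P_sP_tf = P_{s+t}f$ extend from $D$ to $\Dbar$ by continuity.

\emph{Step 2: decay at infinity.} Let $W$ be the linear span of $\cU \cap \RR^d$, and let $\Pi$ be the orthogonal projection onto $W$. For $(t,u) \in \cQ$ the function $P_te_u$ is bounded, so $\Re\psi(t,u) \in W$. Choose a basis $z_1,\dots,z_m \in \cU \cap \RR^d$ of $W$, possibly empty, and an orthonormal basis $v_1,\dots,v_d$ of $\RR^d$. By Proposition~\ref{Prop:log} there is $T > 0$ such that for $t \le T$:
\begin{enumerate}[(a)]
\item $(t,z_j) \in \cQ$ for all $j$, and $(t,iv) \in \cQ$ for all $\norm{v} \le 1$;
\item the vectors $\Re\psi(t,z_j)$ form a basis of $W$;
\item the vectors $\Im\psi(t,iv_j)$ form a basis of $\RR^d$.
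\end{enumerate}
Fix $t \le T$ and $\rho,\eta > 0$, and let $K$ be the closed ball of radius $\rho$ about $0$. We claim that
\[
S = \set{x \in \Dbar : p_t(x,K) \ge \eta}
\]
is bounded.

For $x \in S$ we have $\eta e^{-\rho\norm{z_j}} \le P_te_{z_j}(x) \le \sup_D e_{z_j}$. So $\scal{\Re\psi(t,z_j)}{x}$ is bounded on $S$, and by (b) so is $\Pi x$. Write $\chi_x(v) = P_te_{iv}(x)$. For $\norm{v} \le 1$,
\[
\abs{\chi_x(v)} = \exp\bigl(\Re\phi(t,iv) + \scal{\Re\psi(t,iv)}{\Pi x}\bigr).
\]
Hence the moduli $\abs{\chi_x}$, $x \in S$, are equicontinuous and uniformly bounded away from zero on the unit ball.

Next let $x \in S$ and $\mu = p_t(x,\cdot)$. For $\zeta \in K$ we have $\abs{e_{iv}(\xi) - 1} \le \rho\norm{v} + \abs{e_{iv}(\xi) - e_{iv}(\zeta)}$. Integrate this over $\xi$, average it over $\zeta \in K$, and use the Cauchy--Schwarz inequality:
\begin{align*}
\abs{\chi_x(w+v) - \chi_x(w)}
&\le \rho\norm{v} + \frac{1}{\eta}\iint \abs{e_{iv}(\xi) - e_{iv}(\zeta)}\,\mu(d\xi)\,\mu(d\zeta) \\
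&\le \rho\norm{v} + \frac{1}{\eta}\sqrt{2\chi_x(0)^2 - 2\abs{\chi_x(v)}^2}.
\end{align*}
So the functions $\chi_x$, $x \in S$, are themselves uniformly equicontinuous. Consequently there is $n \in \NN$ such that $\abs{\chi_x(w')/\chi_x(w) - 1} < 1$ for all $x \in S$ and all $w,w'$ in the unit ball with $\norm{w - w'} \le 1/n$.

The function $v \mapsto \Im\phi(t,iv) + \scal{\Im\psi(t,iv)}{x}$ is a continuous argument of $\chi_x$ on the unit ball. It vanishes at $v = 0$, and it changes by at most $\pi/2$ along each segment of length $1/n$. At $v = v_j$ it is therefore at most $n\pi/2$ in absolute value, for all $x \in S$. By (c), $S$ is bounded, as claimed.

For $f \in C_0(\Dbar)$ and $x \notin S$ we have $\abs{P_tf(x)} \le \eta\sup\abs{f} + \sup_{\Dbar \setminus K}\abs{f}$. Thus $P_t$ preserves $C_0(\Dbar)$ for $t \le T$, and by the semigroup property for all $t$. The extension is Feller. By strong continuity, $t \mapsto p_t(x,\cdot)$ is vaguely continuous on $\Dbar$. Its total mass $\exp(g_{t,0}(x))$ is continuous as well, so Definition~\ref{Def:affine}(i) holds on $\Dbar$.
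\end{proof}

\begin{cor}\label{Cor:nopaths}
Every affine transition function on a Borel set $D \subset \RR^d$ is regular.
\end{cor}

\begin{proof}
By Proposition~\ref{Prop:Feller}, its extension is the transition function of a c\`adl\`ag affine process on $\Dbar$ with the same $\phi$ and $\psi$. Apply Theorem~\ref{Thm:main}.
\end{proof}

\end{document}
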